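# A short proof of the Pleijel-type bound for the p-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Bobkov's asymptotic bound on the number of nodal domains of eigenfunctions of the $p$-Laplacian, including the Weyl law and the tiling inequality on which it rests. It quotes only the Borsuk–Ulam theorem and the inequalities of Poincaré and Faber–Krahn, and it improves the constant $2$ in the bound to $1$. We also simplify the proofs that the bound is less than $1$ for $p$ near $2$ and for $p$ near $1$. An appendix proves the Weyl law for the Krasnoselskii genus eigenvalues.

## 1. Introduction

Let $1<p<\infty$ and $N\ge2$. Write $B$ for the open unit ball of $\mathbb R^N$ and $K=(0,1)^N$. Functions in $W_0^{1,p}(U)$ are extended by zero. The *cogenus eigenvalues* [DR1] of a nonempty bounded open set $U$ are

$$
\lambda_k(U)=\lambda_k(p;U)=\inf_h\ \max_{x\in\mathbb S^{k-1}}\frac{\|\nabla h(x)\|_p^p}{\|h(x)\|_p^p},
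$$

where $h$ runs over the odd continuous maps $\mathbb S^{k-1}\to W_0^{1,p}(U)\setminus\{0\}$. We call such maps *admissible*. This equals the minimax over compact symmetric sets of cogenus at least $k$, since those are exactly the ones containing an odd continuous image of $\mathbb S^{k-1}$. The numbers $\lambda_k(U)$ are positive, finite, nondecreasing in $k$ and invariant under isometries. They scale as $\lambda_k(rU)=r^{-p}\lambda_k(U)$.

Let $\varphi_k\in W_0^{1,p}(\Omega)$ be any nonzero weak solution of $-\Delta_p\varphi=\lambda_k(\Omega)|\varphi|^{p-2}\varphi$. It is continuous in $\Omega$ by classical regularity theory. Its *nodal domains* are the components of $\{\varphi_k\ne0\}$, and $\nu(\varphi_k)$ is their number. Put

$$
\mathfrak P(p;\Omega)=\limsup_{k\to\infty}\frac{\nu(\varphi_k)}k .
$$

### Previous results

For $p=2$, Pleijel [Pl] and Bérard–Meyer [BM] proved

$$
\mathfrak P(2;\Omega)\le\kappa_N:=\frac{(2\pi)^N}{|B|^2j^N}<1,\qquad j=j_{N/2-1,1}=\lambda_1(2;B)^{1/2}.
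$$

For general $p$, Drábek and Robinson [DR2] proved $\nu(\varphi_k)\le2k-2$ for $k\ge2$, so $\mathfrak P\le2$.

The best result, with the only proof I know of, is due to Bobkov [B, Theorem 1.7, Proposition 1.8, Theorem 1.9]. It builds on work of Friedlander [F] and Mazurowski [M]. For bounded Lipschitz domains $\Omega$, Bobkov proves the Weyl law $\lambda_k(\Omega)\sim C_{\mathcal W}(k/|\Omega|)^{p/N}$, with $C_{\mathcal W}=C_{\mathcal W}(p,N)>0$, and the bound

$$
\mathfrak P(p;\Omega)\le\min\left\{2,\frac{C_{\mathcal W}^{N/p}}{|B|\lambda_1(B)^{N/p}}\right\}
\le\min\left\{2,\frac{|\Sigma|\,\lambda_m(\Sigma)^{N/p}}{m|B|\,\lambda_1(B)^{N/p}}\right\}.\tag{1}
$$

Here $m\ge1$, and $\Sigma$ is any bounded Lipschitz fundamental domain of a lattice.

### What is new

A *tile* is a nonempty bounded open set $T$ with $|\partial T|=0$ that has pairwise disjoint congruent copies whose closures cover $\mathbb R^N$. Cubes and the domains $\Sigma$ above are tiles. Define

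$$
W=W(p,N)=\inf\left\{\frac{|T|\,\lambda_m(T)^{N/p}}m:\ T\text{ a tile},\ m\ge1\right\}.\tag{2}
$$

**Theorem 1.** *We have $W>0$. For every nonempty bounded open set $\Omega$ with $|\partial\Omega|=0$,*

$$
\lim_{k\to\infty}\frac{|\Omega|\,\lambda_k(\Omega)^{N/p}}k=W
\qquad\text{and}\qquad
\mathfrak P(p;\Omega)\le\min\left\{1,\frac W{|B|\lambda_1(B)^{N/p}}\right\}.
$$

The first formula is the Weyl law, with $C_{\mathcal W}=W^{p/N}$. By (2), Theorem 1 therefore contains both inequalities of (1), with $1$ in place of $2$.

In particular, $\nu(\varphi_k)\le(1+o(1))k$ for all $p$ and $N$. The previous constants valid for all $p$ were $1.102\ldots$, $1.350\ldots$ and $1.621\ldots$ for $N=2,3,4$, and $2$ for $N\ge5$ [B, Corollary 1.10].

There are three simplifications.

1. **The Weyl constant is defined by (2), not as a limit.** The proof in [B] obtains a limit on cubes, bounds it using [F], and transfers it to domains using [M]. It then proves the tiling inequality separately, through three more lemmas. Here the tiling inequality is the definition, and one packing estimate gives both halves of the Weyl law.
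2. **The nodal theorem of [DR2] is not needed.** The gluing inequality already used for the Weyl law gives a better constant in one line.
3. **Continuity of the eigenvalues in $p$ is not needed** to reach the regimes where $\mathfrak P<1$. Fixed families of smooth test functions suffice. This removes the regularized cogenus, Dugundji's extension theorem, $\Gamma$-convergence and hidden convexity.

The individual devices are known. Gluing appears in [F] and in Gromov's work [G]. Packing by tiles is Pólya's idea [Po]. Filling the complement of a domain in a cube is used in [M], which follows [G, LMN]. The use of Faber–Krahn is Pleijel's.

Section 2 is the complete proof of Theorem 1. Nothing after it is needed for that theorem.

## 2. Proof of Theorem 1

We use three classical facts.

* **Borsuk–Ulam.** An odd continuous map $\mathbb S^{k-1}\to\mathbb R^d$ with $d<k$ has a zero.
* **Poincaré.** There is $C=C(p,N)$ such that $\|u\|_{L^p(Q)}\le C\ell\|\nabla u\|_{L^p(Q)}$ whenever $Q$ is a cube of side $\ell$ and $u\in W^{1,p}(Q)$ has mean zero.
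* **Faber–Krahn.** Every nonempty bounded open set $D$ satisfies $|D|\lambda_1(D)^{N/p}\ge|B|\lambda_1(B)^{N/p}$.

For $t>0$ put $n_U(t)=\#\{k:\lambda_k(U)\le t^p\}$.

**Step 1: gluing.** *If $U_1,\dots,U_l$ are disjoint nonempty open subsets of $U$, then*

$$
n_U(t)\ge n_{U_1}(t)+\dots+n_{U_l}(t).\tag{3}
$$

Take admissible maps $h_i$ for $\lambda_{k_i}(U_i)$ and extend them $1$-homogeneously to $\mathbb R^{k_i}$. The map $h(x_1,\dots,x_l)=\sum h_i(x_i)$ is admissible for $\lambda_{k_1+\dots+k_l}(U)$. Since the $U_i$ are disjoint, both the numerators and the denominators of the Rayleigh quotients add. Hence $\lambda_{k_1+\dots+k_l}(U)\le\max_i\lambda_{k_i}(U_i)$, which gives (3).

**Step 2: packing.** *For every nonempty bounded open set $U$, with the convention $1/0=\infty$,*

$$
\liminf_{t\to\infty}\frac{n_U(t)}{t^N}\ge\frac{|U|}W.\tag{4}
$$

Fix a tile $T$ and $m\ge1$. Put $r=\lambda_m(T)^{1/p}/t$, so that $n_{rT}(t)\ge m$, and tile $\mathbb R^N$ by copies of $rT$. Up to a null set, the copies contained in $U$ cover all points of $U$ at distance more than $r\operatorname{diam}T$ from $\partial U$. So there are at least $(|U|-o(1))/(r^N|T|)$ of them as $t\to\infty$. By (3),

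$$
n_U(t)\ge(|U|-o(1))\,\frac{m}{|T|\lambda_m(T)^{N/p}}\,t^N .
$$

Divide by $t^N$, let $t\to\infty$, and take the supremum over $T$ and $m$.

**Step 3: $W>0$.** Cut $K$ into $q^N$ equal cubes, where $q=\lfloor Ct\rfloor+1$, and let $k>q^N$. By Borsuk–Ulam, every admissible map for $\lambda_k(K)$ takes a value $u$ with mean zero on each small cube. By Poincaré, $\|\nabla u\|_p\ge(q/C)\|u\|_p$. Thus $\lambda_k(K)\ge(q/C)^p>t^p$. This shows that $n_K(t)\le(Ct+1)^N$, and (4) gives $W\ge C^{-N}$.

**Step 4: the Weyl law.** Take an open cube $Q\supset\overline\Omega$ and put $V=Q\setminus\overline\Omega$. Since $Q$ is a tile, (2) gives $n_Q(t)\le|Q|t^N/W$. By (3), and by (4) applied to $V$,

$$
n_\Omega(t)\le n_Q(t)-n_V(t)\le\frac{|Q|-|V|+o(1)}W\,t^N=\frac{|\Omega|+o(1)}W\,t^N .
$$

Together with (4) for $\Omega$, this gives $n_\Omega(t)\sim|\Omega|t^N/W$. Hence $t_k:=\lambda_k(\Omega)^{1/p}\to\infty$. Since $n_\Omega(t_k-1)<k\le n_\Omega(t_k)$, we obtain

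$$
k\ \sim\ n_\Omega(t_k)\ \sim\ |\Omega|\,t_k^N/W.\tag{5}
$$

**Step 5: nodal domains.** Let $D$ be a nodal domain of $\varphi=\varphi_k$, say with $\varphi>0$ on $D$. Then $\varphi\mathbf 1_D\in W_0^{1,p}(D)$. Indeed, let $\psi_i\in C_c^\infty(\Omega)$ tend to $\varphi$ in $W^{1,p}$. The restrictions of $(\min\{\varphi,\psi_i\}-1/i)_+$ to $D$ have compact support in $D$ and tend to $\varphi$ in $W^{1,p}(D)$.

Testing the equation with $\varphi\mathbf 1_D$ gives $\lambda_1(D)\le t_k^p$. Therefore $n_D(t_k)\ge1$ and, by Faber–Krahn, $|D|t_k^N\ge|B|\lambda_1(B)^{N/p}$. Sum each inequality over the nodal domains, using (3) for the first:

$$
\nu(\varphi_k)\le n_\Omega(t_k),\qquad
\nu(\varphi_k)\le\frac{|\Omega|\,t_k^N}{|B|\lambda_1(B)^{N/p}} .
$$

Divide by $k$ and apply (5). ∎

**Remark.** Step 5 uses only that the eigenvalue of $\varphi_k$ is *at most* $\lambda_k(\Omega)$. So the nodal bound also holds for the $k$-th eigenfunctions defined by the Krasnoselskii genus or the cohomological index, whose eigenvalues do not exceed the cogenus ones.

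## 3. When the bound is less than 1

In this section write $W(p)=W(p,N)$ and

$$
\beta(p)=\frac{W(p)}{|B|\,\lambda_1(p;B)^{N/p}} .
$$

By Theorem 1, $\mathfrak P(p;\Omega)\le\beta(p)$. Parts (a) and (b) below recover [B, Propositions 1.11 and 1.12] with the same constants. Part (c) appears to be new.

**Proposition 2.**

**(a)** $\limsup_{p\to2}\beta(p)\le\kappa_N<1$.

**(b)** *Let $H_2=3.15429\ldots$ be the Cheeger constant of the unit half-disc. Then*

$$
\limsup_{p\to1}\beta(p)\le
\begin{cases}
\frac{2\sqrt3}{3\pi}\left(\frac{H_2}2\right)^2=0.91424\ldots,&N=2,\\[1mm]
\frac{3\sqrt2}{4\pi}\left(\frac{4.2644}3\right)^3=0.96969\ldots,&N=3.
\end{cases}
$$

**(c)** *For all $1<p\le2$ we have $\beta(p)\le b_N:=(4/N)^N\Gamma(N/2+1)^2$. Moreover, $b_N<1$ for $N\ge12$.*

**Proof.** We first bound the numerator and the denominator of $\beta$.

Let $T$ be a tile, and let $h:\mathbb S^{m-1}\to C^1(\overline T)\setminus\{0\}$ be odd and continuous, with values vanishing on $\partial T$. Then $h$ is admissible for every $p$, so (2) gives

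$$
W(p)\le\frac{|T|}m\,R_p(h)^N,\qquad R_p(h):=\max_x\frac{\|\nabla h(x)\|_p}{\|h(x)\|_p}.\tag{6}
$$

The quotient is jointly continuous in $(p,x)$, so $R_p(h)$ is continuous in $p\in[1,\infty)$.

Next let $X$ be a $C^1$ vector field on $\overline B$, and let $p'=p/(p-1)$. For $u\in C_c^\infty(B)$, integration by parts and Young's inequality give

$$
\int|u|^p\operatorname{div}X\le p\int|u|^{p-1}|X||\nabla u|\le\int|\nabla u|^p+(p-1)\int|X|^{p'}|u|^p .
$$

This proves the standard Barta-type bound

$$
\lambda_1(p;B)\ge\min_{\overline B}\left(\operatorname{div}X-(p-1)|X|^{p'}\right).\tag{7}
$$

The choice $X(x)=(N/p)^{p-1}x$ yields

$$
\lambda_1(p;B)^{1/p}\ge N/p.\tag{8}
$$

**(a)** Let $\mu_m$ be the $m$-th Dirichlet eigenvalue of the Laplacian on $K$. Let $h_m(x)=\sum_{i\le m}x_i\phi_i$, where the $\phi_i$ are the first $m$ orthonormal eigenfunctions, which are products of sines. Then $R_2(h_m)=\mu_m^{1/2}$, and the usual count of lattice points gives $\mu_m^{N/2}/m\to(2\pi)^N/|B|$. Letting $p\to2$ and then $m\to\infty$ in (6), we get

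$$
\limsup_{p\to2}W(p)\le(2\pi)^N/|B| .
$$

For $R>1$, let $\psi>0$ be the first eigenfunction of the Laplacian on $RB$. The field $X=-\nabla\psi/\psi$ is smooth on $\overline B$ and satisfies $\operatorname{div}X-|X|^2=j^2/R^2$. Letting $p\to2$ and then $R\to1$ in (7) gives $\liminf_{p\to2}\lambda_1(p;B)\ge j^2$. This proves (a).

**(b)** We use Bobkov's idea of rotating a half-ball, and his test bodies [B, Section 4], but work directly at $p=1$.

For $0<\rho<1/2$, let $E_\rho$ be the union of all balls of radius $\rho$ contained in $B^+=B\cap\{x_N>0\}$. It is convex and symmetric about the $x_N$-axis. Fix $H>P(E_\rho)/|E_\rho|$, where $P$ denotes perimeter. Shrink $E_\rho$ slightly towards an interior point on the axis, and mollify its indicator function with a radial kernel. This gives a nonzero axially symmetric $v\in C_c^\infty(B^+)$ with $v\ge0$ and $\|\nabla v\|_1\le H\|v\|_1$.

For $y\in\mathbb R^N\setminus\{0\}$ put $v_y=|y|\,v\circ O^{-1}$, where $O$ is a rotation with $Oe_N=y/|y|$, and put $v_0=0$. By axial symmetry, $y\mapsto v_y\in C^1(\overline B)$ is well defined and continuous. For $x=(y,s)\in\mathbb S^N$ set

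$$
G(x)=(s+|y|)_+\,v_y+(s-|y|)_+\,v,\qquad h(x)=G(x)-G(-x).
$$

If $|s|\le|y|$, then $h(x)$ is a nonzero combination of $v_y$ and $v_{-y}$, which have disjoint supports. If $\pm s>|y|$, then $\pm h(x)$ is a nonzero combination of $v_{\pm y}$ and $v$ with nonnegative coefficients. In both cases the $L^1$ norms of the two terms add. The triangle inequality for the gradients therefore gives $R_1(h)\le H$.

By (6) and (8), every tile $T\supset B$ satisfies

$$
\limsup_{p\to1}\beta(p)\le\frac{|T|}{(N+1)|B|}\left(\frac1N\inf_\rho\frac{P(E_\rho)}{|E_\rho|}\right)^N .
$$

For $N=2$ take the circumscribed regular hexagon, for which $|T|/|B|=2\sqrt3/\pi$. The Cheeger set of a planar convex domain is the union of all discs of a certain radius contained in it [KL]. So the infimum is $H_2$, whose value is computed in [Pa, (4.5)].

For $N=3$ take the circumscribed rhombic dodecahedron, for which $|T|/|B|=3\sqrt2/\pi$. Put $a=\sqrt{1-2\rho}$ and $\sigma=\frac\pi2+\arcsin\frac\rho{1-\rho}$. The meridian of $\partial E_\rho$ has three pieces: a segment of length $a$, an arc of radius $\rho$ and angle $\sigma$ centred at $(a,\rho)$, and an arc of the unit circle. Elementary integration gives

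$$
P(E_\rho)=\pi(3-4\rho+2\rho a\sigma),\qquad |E_\rho|=\pi\left(\tfrac23-2\rho^2+\rho^2a\sigma\right).
$$

At $\rho=0.2956$ we have $P(E_\rho)<8.0898$ and $|E_\rho|>1.89707$. The quotient is less than $4.2644$, which proves (b).

**(c)** We use the power substitution familiar from [L]. For $p\le2$, the function $f(s)=|s|^{2/p}\operatorname{sgn}s$ is odd and $C^1$. If $u$ is a value of $h_m$, Hölder's inequality gives

$$
\int|\nabla f(u)|^p=(2/p)^p\int|u|^{2-p}|\nabla u|^p\le(2/p)^p\mu_m^{p/2}\int|f(u)|^p .
$$

Apply (6) to $x\mapsto f(h_m(x))$ and let $m\to\infty$. This gives $W(p)\le(4\pi/p)^N/|B|$. By (8), $\beta(p)\le(4\pi/N)^N/|B|^2=b_N$.

Finally, $b_{12}=720^2/3^{12}<1$, $b_{13}<0.78$, and $b_{N+2}/b_N=4(1+2/N)^{-N}\le1$. ∎

## Appendix. The Weyl law for the Krasnoselskii genus

The genus $\gamma(A)$ of a compact symmetric set $A\not\ni0$ is the least $d$ for which there is an odd continuous map $A\to\mathbb R^d\setminus\{0\}$, with $\gamma(\emptyset)=0$. It is subadditive under unions and does not decrease under odd continuous maps that avoid $0$ [R, Proposition 7.5].

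Define $\lambda_k^G(U)$ like $\lambda_k(U)$, but with the minimax over compact symmetric sets $A\subset W_0^{1,p}(U)\setminus\{0\}$ with $\gamma(A)\ge k$. Friedlander [F] conjectured a Weyl law for these eigenvalues. Mazurowski [M] proved it for the cohomological index. The genus case is listed as open in [B, Remark 3.4], because (3) is not known for the genus.

One can avoid (3) by running Section 2 with coverings in place of packings. The argument parallels the treatment of the Neumann problem in [M], with an $L^p$ form of IMS localization [CFKS, §3.1] in place of Neumann bracketing.

**Theorem 3.** *There is $c=c(p,N)\in(0,\infty)$ such that, for every $\Omega$ as in Theorem 1,*

$$
g_\Omega(t):=\#\{k:\lambda_k^G(\Omega)<t^p\}\sim c|\Omega|t^N\qquad(t\to\infty).
$$

**Proof.** By definition, $g_U(t)$ is the supremum of $\gamma(A)$ over compact symmetric subsets $A$ of $\{u\in W_0^{1,p}(U):\|\nabla u\|_p<t\|u\|_p\}$. Put $c=\liminf_{t\to\infty}g_K(t)/t^N$.

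When $U=K$, the $q^N$ means used in Step 3 do not vanish simultaneously on such a set $A$. So $g_K(t)\le(Ct+1)^N$ and $c<\infty$. Borsuk–Ulam gives $\lambda_k^G\le\lambda_k$, so $c>0$ by (4).

*Localization.* Let $\chi_1,\dots,\chi_l\ge0$ be Lipschitz functions with compact supports in bounded open sets $U_1,\dots,U_l$. Suppose that $\sum\chi_i^p=1$ and $\sum|\nabla\chi_i|^p\le L^p$ a.e. on $U$. We claim that

$$
g_U(t)\le\sum_i g_{U_i}(t+L).\tag{9}
$$

For $A$ as above and $u\in A$, Minkowski's inequality gives

$$
\Big(\sum_i\|\nabla(\chi_iu)\|_p^p\Big)^{1/p}\le\|\nabla u\|_p+L\|u\|_p<(t+L)\Big(\sum_i\|\chi_iu\|_p^p\Big)^{1/p}.
$$

So the least of the numbers $\|\nabla(\chi_iu)\|_p-(t+L)\|\chi_iu\|_p$ is negative. Let $A_i$ be the compact symmetric set of those $u\in A$ for which the $i$-th number is least. Then

$$
\gamma(A)\le\sum_i\gamma(A_i)\le\sum_i\gamma(\chi_iA_i)\le\sum_i g_{U_i}(t+L),
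$$

which proves (9). Whenever the $U_i$ cover $\overline U$, suitable $\chi_i$ exist for some $L$, by normalizing smooth cutoff functions.

*Upper bound.* Fix $\theta\in(0,1)$. The cubes $K+\theta z$, $z\in\mathbb Z^N$, cover $\mathbb R^N$. Choose a periodic family $\chi_z$ as above for this cover, with constant $L=L(\theta)$.

Fix $s>0$ and dilate the cover by $r=s/t$, so that $L$ becomes $L/r$. As $t\to\infty$, at most $(|\overline U|+o(1))/(r\theta)^N$ of the dilated cubes meet $U$. Since $g_{rK}(t+L/r)=g_K(s+L)$, inequality (9) gives

$$
\limsup_{t\to\infty}\frac{g_U(t)}{t^N}\le|\overline U|\,\frac{g_K(s+L)}{(\theta s)^N}.
$$

Take the lower limit as $s\to\infty$, and then let $\theta\to1$. For every nonempty bounded open set $U$ we obtain

$$
\limsup_{t\to\infty}\frac{g_U(t)}{t^N}\le c|\overline U|.\tag{10}
$$

By the definition of $c$, the theorem follows for $K$, and by scaling for every cube.

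*Lower bound.* Let $\varepsilon>0$. Choose a finite union of closed cubes $Z\subset\Omega$ with $|Z|>|\Omega|-\varepsilon$. Choose open cubes $Q\supset\overline\Omega$ and $Q'\supset\overline Q$ with $|Q'|<|Q|+\varepsilon$. The sets $\Omega$ and $V=Q'\setminus Z$ cover $\overline Q$, and $|\overline V|<|Q|-|\Omega|+2\varepsilon$. By (9) and (10), for some $L$ independent of $t$,

$$
g_\Omega(t+L)\ge g_Q(t)-g_V(t+L)\ge c\,(|\Omega|-2\varepsilon-o(1))\,t^N .
$$

Since $\varepsilon$ is arbitrary, this and (10) for $U=\Omega$ prove the theorem. ∎
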